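\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{Bounds on prompt production ratios in hadronic $Z^0$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quark combinatorics predicts ratios of promptly produced hadrons, whereas
measured spectra include the decay products of resonances, many of them
unknown. Two-sided bounds are derived for the prompt spectra, and hence for
the prompt ratios $\rho/\pi$, $K^*/K$ and $p/\pi$. The bounds hold at any
$x$, contain only measurable quantities, and require no knowledge of the
resonances beyond upper limits on mass and spin. Under a condition which can
be checked on the same data, their relative width is $O(1-x)$. A variational
formula gives the best limits obtainable from the same premises. Inclusive
$\rho^0$ and $\pi^0$ spectra at $0.6<x<0.8$ are shown to be insufficient for
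a model-independent test, and the missing measurement is specified.
\end{abstract}

\maketitle

Quark combinatorics \cite{AS,BF} describes hadron formation as a random
fusion of quarks with uncorrelated spins and flavours; its applications are
reviewed in \cite{book}. Counting spin states gives, for vector ($V$) and
pseudoscalar ($P$) mesons,
\begin{equation}
\rho/\pi=K^*/K=3. \label{VP}
\end{equation}
Counting baryonic and mesonic combinations gives, for the leading hadrons in
$Z^0$ decay \cite{NN},
\begin{equation}
p/\pi^+\simeq0.20 . \label{BM}
\end{equation}

Both predictions refer to prompt hadrons. The measured spectrum of a hadron
$h$ in the variable $x=2E/\sqrt s$ is a sum,
\begin{equation}
D_h(x)=\frac1{\sigma_{tot}}\frac{d\sigma_h}{dx}=d_h(x)+f_h(x),
\end{equation}
of the prompt part $d_h$ and the part $f_h$ due to resonance decays.

The term $f_h$ has been handled in two ways. One is to calculate it from a
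list of resonances and branching ratios \cite{FF,Pei,Ch99}. Comparisons with
event generators, such as that made by Belle \cite{Belle}, are of this kind.
Nikonov and Nyiri \cite{NN} objected that any such list is incomplete,
especially for broad states. They proposed a second way: to go to large $x$,
where the fall of the spectra suppresses $f_h$, and to neglect it. They found
that the ALEPH data \cite{ALEPH} agree with $\rho^0/\pi^0=3$ at $0.6<x<0.8$,
see also \cite{ANN}. Chliapnikov \cite{Ch01} applied the same idea to a larger
set of data and found ratios lower than (\ref{VP}) by factors of 2 to 5.
Neither analysis bounds the neglected term.

No useful bound follows from the two spectra in this interval alone. To see
this, let $d_h$ be continuous and non-increasing for $0.6\le x\le0.8$.
Consider a scalar resonance of mass $M$ and energy fraction $y\le1$ which
decays into $hh$. Each product is distributed uniformly between
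\[
x_\pm=\frac y2\pm\frac12\sqrt{(1-4m_h^2/M^2)(y^2-4M^2/s)} .
\]
Here $x_-\le1/2$. For $M=2$ GeV the edge $x_+$ covers the whole interval as
$y$ varies, both for $h=\pi^0$ and for $h=\rho^0$. Let $0\le t_h<1$, and let
the resonances be produced with the following non-negative distribution in
$x_+$ on this interval:
\[
\tfrac12\,t_h\,(x_+-x_-)\left[-d_h'(x_+)+d_h(0.8)\,\delta(x_+-0.8)\right].
\]
This takes at most $d_h(0.6)/2$ resonances per event, and their decays add
exactly $t_hd_h(x)$ to the spectrum. If the prompt part is reduced to
$(1-t_h)d_h$, then $D_h$ is unchanged in the interval. The prompt ratio,
however, is multiplied by $(1-t_\rho)/(1-t_\pi)$, which can be any positive
number.

The present article shows that $f_h$ can nevertheless be bounded without a
list of resonances. A resonance which sends $h$ forward, to large $x$, must
also send it sideways, to smaller $x$. There $h$ is accompanied by fast
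partners, and such configurations can be counted.

The ingredients of the argument are known. The flat energy spectrum of an
isotropic decay is used in \cite{Stecker,AFK}. The limit which spin imposes on
angular harmonics \cite{Yang} has served to treat unknown resonances in
exclusive decays \cite{BaBar,LHCb}. Partial waves and positivity for hadron
pairs in jets are studied in \cite{BR}. Bounding a component of a mixture by
the largest admissible function lying under the data is a standard statistical
device, applied to jets in \cite{MT}. What is new, to our knowledge, is the
resulting bound on the total decay contribution, with all channels and
multiplicities included, and its optimal form.

We make two assumptions.

$(i)$ Every non-prompt hadron belongs to the {\it family}, that is, the set of
all final descendants, of one prompt resonance. The invariant mass of a family
does not exceed $M_0$. Rescattering and interference between different
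families are neglected, as they are in the definition of prompt yields.

$(ii)$ The spins of the resonances do not exceed an integer $J$. If the
resonances are unpolarized, one may put $J=0$ in all formulae, whatever their
spins are.

The number of resonances, their line shapes, production spectra and decay
chains are arbitrary. The general case allows any polarization and any
interference between overlapping resonances. We have light-quark events in
mind; otherwise the heavy hadrons must be counted among the resonances.

Call a {\it cluster} any set which consists of $h$ and one or more other final
particles and has invariant mass $M\le M_0$. Let $y$ and $\beta$ be its energy
fraction and velocity. In its rest frame, let $E^*$ and $p^*$ be the energy and
momentum of $h$, and $\theta$ the angle of $h$ to the line of flight. Then
\begin{equation}
x_h=\frac yM\,(E^*+\beta p^*\cos\theta),\qquad
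x_\pm=\frac yM\,(E^*\pm\beta p^*), \label{kin}
\end{equation}
where $x_\pm$ are the extreme values which $x_h$ takes when the cluster is
rotated. To each observed $h$ we assign two numbers,
\begin{equation}
X_+=\max x_+,\qquad X_-=\max x_- .
\end{equation}
Both maxima run over all clusters containing this hadron, and $X_\pm=0$ if
there is none. Define two measurable spectra:
\begin{align}
A_h(\xi;x)&=\text{spectrum at $x_h=\xi$ of the hadrons $h$ with $X_+>x$},
\nonumber\\
B_h(x;a)&=\text{spectrum at $x_h=x$ of the hadrons $h$ with $X_->a$}.
\end{align}
If $h$ is a vector meson, it is treated as one particle, and $A_h$, $B_h$ are
obtained from its mass peak in the same way as $D_h$. Inequalities between
spectra are understood to hold almost everywhere.

Our main result is as follows. For any $0\le a<x$,
\begin{equation}
f_h(x)\le\Delta_h(x)\equiv B_h(x;a)+\max_q\,q(x), \label{main}
\end{equation}
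where the maximum is taken over the polynomials $q$ of degree at most $2J$
which satisfy
\begin{equation}
0\le q(\xi)\le A_h(\xi;x)\qquad\text{for } a<\xi<x . \label{under}
\end{equation}
Thus all resonances together enter through only $2J+1$ coefficients. Put
$\delta_h=\Delta_h/D_h$. Since $(1-\delta_h)D_h\le d_h\le D_h$, the prompt
ratio of any two species with $\delta_2<1$ obeys
\begin{equation}
(1-\delta_1)\,\frac{D_1}{D_2}\ \le\ \frac{d_1}{d_2}\ \le\
\frac1{1-\delta_2}\,\frac{D_1}{D_2}. \label{ratio}
\end{equation}
The same holds for yields in a bin, with $D_h$, $d_h$ and $\Delta_h$
integrated over the bin. The large-$x$ method of \cite{NN,ANN,Ch01} amounts to
setting $\delta_1=\delta_2=0$.

For unpolarized resonances the last term of (\ref{main}) is simply the
infimum of $A_h(\xi;x)$ over $a<\xi<x$. For any $J$ and $a<b\le x$ there is
also an explicit bound, linear in the data:
\begin{equation}
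\Delta_h(x)\le B_h(x;a)+\frac{K_J}{b-a}\int_a^bA_h(\xi;x)\,d\xi,\qquad
K_J=\sum_{l=0}^J(2l+1)\,P_l^2\!\left(\frac{2x-a-b}{b-a}\right). \label{lin}
\end{equation}
Here $P_l$ are Legendre polynomials. One has $K_0=1$, and $K_J=(J+1)^2$ for
$b=x$.

We now derive these relations. For a non-prompt hadron $h$, let $\tau$ denote
the four-momentum of its family together with $E^*$ and $p^*$. The label
$\tau$ fixes the edges $x_\pm$ of the true family.

At given $\tau$, the mean number of hadrons $h$ emitted in the direction
${\bf n}$ of the rest frame is ${\rm Tr}[\varrho\,O({\bf n})]$. Here $\varrho$
is the density matrix of all resonances with this four-momentum, summed over
the rest of the event. The positive operator $O({\bf n})$ is the product of
the decay amplitude and its conjugate, summed over all channels and all other
decay products. Rotational invariance gives
$O(R{\bf n})=U(R)\,O({\bf n})\,U^\dagger(R)$. By $(ii)$, the representation
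$U$ contains only spins up to $J$, so operators on its space contain only
tensors of rank $l\le2J$. The angular distribution therefore contains only
harmonics with $l\le2J$. If $\varrho$ is rotationally invariant, the
distribution is isotropic.

Integration over the azimuth leaves a polynomial in $\cos\theta$, and by
(\ref{kin}) $x_h$ is linear in $\cos\theta$. Hence, at fixed $\tau$, the
probability density of $x_h=\xi$ on $[x_-,x_+]$ is a polynomial:
\begin{equation}
q_\tau(\xi)\ge0,\qquad \deg q_\tau\le2J . \label{poly}
\end{equation}

Divide the non-prompt hadrons at $x_h=x$ into two groups, according to whether
their family has $x_->a$ or $x_-\le a$. By $(i)$, the family is one of the
clusters. A hadron of the first group thus has $X_->a$, and this group
contributes at most $B_h(x;a)$.

Let $\nu(d\tau)$ be the mean number of non-prompt hadrons $h$ with label in
$d\tau$. The second group contributes $Q(x)$, where
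\begin{equation}
Q(\xi)=\int_{x_-\le a,\ x_+>x}\nu(d\tau)\,q_\tau(\xi). \label{Q}
\end{equation}
Every $q_\tau$ in (\ref{Q}) is non-negative on $[a,x]$ and has integral at most
1 there, so its coefficients are bounded uniformly in $\tau$. The measure
$\nu$ is finite, and the region of integration does not depend on $\xi$.
Therefore $Q$ is a polynomial of degree at most $2J$.

For $a<\xi<x$ the point $\xi$ lies inside every interval $[x_-,x_+]$ occurring
in (\ref{Q}). So $Q(\xi)$ is the actual spectrum at $\xi$ of the hadrons whose
families have $x_-\le a$ and $x_+>x$. All these hadrons have $X_+>x$, whatever
else the event contains. Thus $Q$ satisfies (\ref{under}), which proves
(\ref{main}).

To obtain (\ref{lin}) we use the Markov--Luk\'acs theorem \cite{Szego}. A
polynomial $q$ of degree at most $2J$ which is non-negative on $[a,x]$ is a sum
of terms $u^2(\xi)$ and $(\xi-a)(x-\xi)v^2(\xi)$, with $\deg u\le J$ and
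$\deg v\le J-1$. Only the terms $u^2$ contribute at $\xi=x$. Expand
$u=\sum_lc_lP_l\big((2\xi-a-b)/(b-a)\big)$. The Cauchy inequality gives
\[
u^2(x)\le K_J\sum_{l=0}^J\frac{c_l^2}{2l+1}
=\frac{K_J}{b-a}\int_a^bu^2(\xi)\,d\xi .
\]
Summing over the terms and using $\sum u^2\le q\le A_h$ on $(a,b)$, we arrive
at (\ref{lin}).

The proof works for any class of clusters which contains the families under
study. One may therefore treat separate mass ranges, each with its own $J$,
and add the bounds.

At large $x$ the term $B_h$ disappears. Apart from electromagnetic decays,
which we now leave aside, the system recoiling against $h$ has a mass
$m'\ge\mu$, where $\mu$ is the $\pi^0$ mass. It is then enough to consider
clusters with $m'\ge\mu$. Using $M\ge m_h+m'$, we find
\[
\frac{E^*}M=\frac12\left(1+\frac{m_h^2-m'^2}{M^2}\right)\le\frac{m_h}{m_h+\mu}.
\]
Energy-momentum conservation gives $y\le1+M_0^2/s$. Hence
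\begin{equation}
x_++x_-\le2\alpha_h,\qquad
\alpha_h=\left(1+\frac{M_0^2}s\right)\frac{m_h}{m_h+\mu}. \label{alpha}
\end{equation}
Since $x_+\ge x_h$, we have $B_h(x;a)=0$ for $a\ge2\alpha_h-x$. Such a choice
of $a$ is available when $x>\alpha_h$. At the $Z^0$ peak, with $M_0$ near
2 GeV, $\alpha_h\simeq0.51$, $0.79$, $0.85$ and $0.87$ for $\pi^\pm$, $K$,
$\rho$ and $p$, respectively.

With this choice of $a$ the bound (\ref{main}) can be saturated. If no hadron
$h$ with $x_h>a$ belongs to a cluster other than its own family, then $A_h=Q$
on $(a,x)$, and $\Delta_h=f_h$.

We can now attach an error to the large-$x$ method. Let $Y$ be the largest
energy fraction of a cluster in the event. Since $E^*+p^*\le M$, we have
$x_+\le y$, so $X_+>x$ requires $Y>x$. An event contains at most $2/\alpha_h$
hadrons with $x_h>\alpha_h$. Equation (\ref{lin}) with $a=\alpha_h$ and $b=x$
then gives
\begin{equation}
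\Delta_h(x)\le\frac{2(J+1)^2}{\alpha_h\,(x-\alpha_h)}\ {\rm Prob}\,(Y>x).
\label{rate}
\end{equation}
Suppose that, in the scaling limit $M_0^2/s\to0$, clusters are not harder than
the hadron itself:
\begin{equation}
D_h(x)\ge c\,(1-x)^n,\qquad {\rm Prob}\,(Y>x)\le C\,(1-x)^{n+1}, \label{cond}
\end{equation}
with positive constants $c$ and $C$. Then $\delta_h=O(1-x)$, and the relative
width of the interval (\ref{ratio}) vanishes at this rate. Condition
(\ref{cond}) involves measurable quantities only, and the validity of
(\ref{ratio}) does not depend on it.

Equation (\ref{main}) uses only two numbers for each hadron. The best possible
use of complete events can also be described. A {\it splitting} $\Pi$ of an
event is a partition into single particles, regarded as prompt, and families
of mass at most $M_0$. A {\it history} assigns probabilities $\omega(\Pi)$ to
the splittings of each event. It is {\it admissible} if its non-prompt hadrons
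have the property (\ref{poly}). Admissible histories exist, since all
particles may be declared prompt.

Let $\phi(h,x_h)$ be a bounded weight, and let $N[\phi]$ be the mean of its sum
over the prompt hadrons. Consider all finite sums
\begin{equation}
g(h,\tau,\theta)=\sum_{l>2J}\chi_l(h,\tau)\,P_l(\cos\theta)
\end{equation}
with bounded functions $\chi_l$, and put
\[
T_g(\Pi)=\sum_{\rm prompt}\phi(h,x_h)+\sum_{\text{non-prompt}}g(h,\tau,\theta).
\]
Then the least value of $N[\phi]$ over all admissible histories is
\begin{equation}
N_{\min}[\phi]=\sup_g\Big\langle\min_\Pi T_g(\Pi)\Big\rangle , \label{dual}
\end{equation}
where the brackets denote the average over the observed events. Every fixed
$g$ gives a measurable lower bound. No argument based only on $(i)$ and
(\ref{poly}) can improve on their supremum.

For the proof, put
$L(\omega,g)=\langle\sum_\Pi\omega(\Pi)T_g(\Pi)\rangle$. A distribution on
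$[-1,1]$ is fixed by its Legendre moments. Hence a history is admissible
exactly when the mean of $\sum g$ vanishes for all $g$. As $g$ may be
multiplied by any real number, $\sup_gL$ equals $N[\phi]$ for an admissible
history and $+\infty$ for any other. So $N_{\min}=\min_\omega\sup_gL$.

We now use the minimax theorem \cite{Sion}: if a function on a product of two
convex sets is continuous and affine in each argument, and the first set is
compact, then the minimum over the first set and the supremum over the second
may be interchanged. At fixed $s$ the hadron multiplicity is bounded, and so
is the number of splittings. The histories thus form a bounded, closed, convex
set of square-integrable functions of the event, which is weakly compact. The
function $L$ is affine and weakly continuous in $\omega$. It is affine in $g$
and continuous in the supremum norm. Therefore
$N_{\min}=\sup_g\min_\omega L$. At fixed $g$ the minimum is reached by
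choosing in each event a splitting with the least $T_g$. This proves
(\ref{dual}).

The admissible histories form a convex set, so $N[\phi]$ takes every value
between $N_{\min}[\phi]$ and $-N_{\min}[-\phi]$. This gives a complete test of
a rule $N_1=\kappa N_2$ for the prompt yields in a bin. Inside the bin take
$\phi=1$ for the first species and $\phi=-\kappa$ for the second; otherwise
take $\phi=0$. The rule is incompatible with $(i)$, (\ref{poly}) and the data
if and only if some $g$ makes the average in (\ref{dual}) positive, for $\phi$
or for $-\phi$. This criterion applies directly to (\ref{BM}). For vector
mesons it presupposes identification event by event, which (\ref{main}) does
not.

A solvable example shows that the bounds can discriminate at finite $x$. Take
a recursive jet of the Field--Feynman type \cite{FF} in the scaling limit.
Each prompt hadron takes a fraction $z$ of the remaining momentum, with
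density $3(1-z)^2$, and its species is chosen independently. The inclusive
densities of $k$ prompt hadrons in one jet are those of the Poisson--Dirichlet
distribution \cite{Watterson}:
\begin{equation}
n_k(y_1,\dots,y_k)=\frac{3^k\,(1-y_1-\dots-y_k)^2}{y_1\cdots y_k}. \label{PD}
\end{equation}

Condition (\ref{cond}) holds here with $n=2$, for any limited transverse
momenta and any hadronic decays. Indeed, by (\ref{kin}) each hadron in a
cluster with $y>1/2$ carries a fraction of at least $\eta_0=\mu^2/(2M_0^2)$.
So $Y>x$ requires a set of at most $1/\eta_0$ prompt hadrons, each with
$y_i\ge\eta_0$, whose fractions add up to more than $x$. By (\ref{PD}) this has
probability $O((1-x)^3)$.

To obtain numbers, let a prompt hadron be a massless $P$ with probability $w$,
and otherwise a $V$ which decays isotropically into $PP$. Then
\begin{equation}
d_P(x)=\frac{3w(1-x)^2}x,\qquad
f_P(x)=6(1-w)\int_x^1\frac{(1-y)^2}{y^2}\,dy .
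\end{equation}
For $w=1/4$ the rule (\ref{VP}) is exact, yet the inclusive ratio $V/P$ at
$x=0.7$ is only $1.75$. Neglecting $f_P$ at such $x$ is thus a substantial
error even in this simple case.

Now apply (\ref{main}) with $J=0$ and with pairs as clusters. This allows for
arbitrary unknown unpolarized resonances decaying into $PP$. Here $x_-=0$, so
$B_P=0$. Let $D_{PP}$ be the two-particle spectrum in the jet. Since $x_+\le y$,
the choice $\xi=x/2$ gives
\begin{equation}
\Delta_P(x)\le\int_{x/2}^{1-x/2}D_{PP}(x/2,\eta)\,d\eta . \label{pair}
\end{equation}
Pairs from the same $V$ contribute exactly $f_P(x)$ to this integral.

For the other pairs we use $n_2$, with a factor $2/y$ for each decay, and
replace every $1/y$ by its upper bound $2/x$. With $\epsilon=1-x$, the pairs
containing zero, one and two decay products contribute at most
\[
9w^2\Big(\frac2x\Big)^2\frac{\epsilon^3}3,\qquad
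36w(1-w)\Big(\frac2x\Big)^3\frac{\epsilon^4}{12},\qquad
36(1-w)^2\Big(\frac2x\Big)^4\frac{\epsilon^5}{60},
\]
respectively. Dividing by $d_P$ and writing $r=(1-x)/x$, we get
\begin{equation}
D_P-\Delta_P\ge(1-e)\,d_P,\qquad
e=4wr+8(1-w)r^2+\frac{16(1-w)^2}{5w}\,r^3 .
\end{equation}
Suppose the true prompt ratio is 1, that is, $w=1/2$. Then the upper limit in
(\ref{ratio}) is at most $1/(1-e)$, with $e=2r+4r^2+1.6r^3$. It excludes
$V/P=3$ for all $x\ge0.82$, and it gives $V/P<1.4$ at $x=0.9$. These numbers
belong to the example; admitting larger clusters or a higher $J$ widens the
interval.

Finally, consider the LEP data. By the right-hand inequality in (\ref{ratio}),
the rule $\rho^0/\pi^+=3$ requires
\begin{equation}
\delta_{\pi^+}\ge1-\frac{D_{\rho^0}}{3D_{\pi^+}}. \label{test}
\end{equation}
Reference \cite{Ch01} quotes $\rho^0/(3\pi^+)=0.250\pm0.046$ at $0.6<x<0.8$
from DELPHI \cite{DELPHI}, and $0.47\pm0.05$ at $0.5<x<1$ from ALEPH
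\cite{ALEPH}. These samples are not flavour-tagged, and they use the momentum
fraction, which here practically equals $x$. The corresponding thresholds in
(\ref{test}) are $0.750\pm0.046$ and $0.53\pm0.05$.

A significantly smaller $\delta_{\pi^+}$, measured in the same sample and bin,
would exclude the rule for every set of resonances obeying $(i)$ and $(ii)$.
Apart from electromagnetic decays, the only new input needed is the pion
spectrum with the cut $X_+>x$. Archived ALEPH and DELPHI events, which are
again being analysed \cite{archA,archD}, could be used for this purpose.

To summarize, the contribution of all resonances, known or unknown, to a
hadron spectrum is bounded by the measurable quantity (\ref{main}). The
large-$x$ approximation is thereby replaced by the inequalities (\ref{ratio}),
which hold at any $x$, and the remaining ambiguity is given exactly by
(\ref{dual}). We have not evaluated $\Delta_h$ on real or simulated events.
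How narrow the interval is at LEP, and hence whether (\ref{VP}) and (\ref{BM})
pass the test, remains to be measured.

\end{document}
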